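\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Wr}{Wr}

\title{Counterexamples to Dwork's conjectures\\ on $p$-adic logarithmic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-singular $p$-adic differential equation of order $m$ on the open unit disc whose convergent solutions form a space of dimension $n$. Dwork conjectured in 1973 that these solutions have logarithmic growth of order at most $n-1$. This is known for $n=0,\,m-1,\,m$. We show that it fails for every other pair $(m,n)$ and every prime $p$. In these cases the orders of growth are subject to no constraint at all, and a solution can outgrow any prescribed function. There are also counterexamples defined over $\Q$, including irreducible hypergeometric ones. In addition, we show that the Legendre equation with a Baire generic parameter in $\Z_p$, $p$ odd, violates Dwork's specialization conjecture for log-growth Newton polygons, and we give a similar example for $p=2$.
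\end{abstract}

\section{Introduction}

The solutions of a $p$-adic linear differential equation need not converge up to the nearest singular point. When they do, they tend to grow slowly at the boundary. The basic result of this kind is due to Dwork \cite{Dw}. It concerns a monic equation of order $m$ whose coefficients are bounded analytic functions on the disc $|t|<1$, and which is \emph{solvable}, meaning that all its formal solutions converge on this disc. Every solution $\sum y_kt^k$ then satisfies $|y_k|=O(k^{m-1})$.

This estimate was made effective by Dwork and Robba \cite{DR}. For equations with a Frobenius structure, the exact orders of growth are related to the Frobenius slopes. The relation was formulated by Chiarellotto and Tsuzuki \cite{CT} and proved in general by Ohkubo \cite{O21}, and these ideas enter Tsuzuki's work on the minimal slope conjecture \cite{Ts}.

Much less is known when only some of the solutions converge. Dwork conjectured in \cite{Dw} that the divergent solutions can be ignored: if the convergent ones form a space of dimension $n$, they should satisfy $|y_k|=O(k^{n-1})$. Ohkubo proved this for $m=2$ in \cite{O19}. In \cite{O24} he proved it for $n=m-1$, and more generally when $m-n$ of the generic radii of convergence at the boundary are less than $1$. The conjecture remained open for every pair with $1\le n\le m-2$.

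We settle all these cases in the negative. The main example is the equation
\begin{equation}\label{claim}
\frac{d^n}{dt^n}\Bigl[(1-t)\Bigl(s\,p^{2s}\,\frac{d^sy}{dt^s}+t\,\frac{dy}{dt}+c\,y\Bigr)\Bigr]=0,\qquad s=m-n\ge2 .
\end{equation}
For suitable $c\in\Z_p$ it has exactly $n$ independent convergent solutions, and one of them satisfies no bound $|y_k|=O(k^\delta)$. Thus the conjecture cannot be repaired by increasing the exponent. We also show that every list of $n$ orders of growth occurs for some equation of order $m$. Restricting to coefficients in $\Q(t)$, or to irreducible Fuchsian equations, does not save the conjecture either.

The method is to hide a singular point. At a regular singularity, small denominators can make a convergent solution grow very fast. We conjugate such a singular equation by a function of $d/dt$, or of $(1-t)\,d/dt$. The function is chosen so that it preserves all Gauss norms near the boundary, while the conjugated equation again has finite order. The new equation has no singularity in the disc. Its convergent solutions correspond isometrically to those of the old one, and the remaining solutions diverge.

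The paper \cite{Dw} contains a second conjecture, which concerns solvable equations. It predicts that the Newton polygon formed from the orders of growth in the unit disc lies on or above the corresponding polygon in the generic disc. Dwork did not say how the two polygons should be aligned. If their left endpoints are made to coincide, the assertion fails by an example of Ohkubo \cite{O15}. We show that it also fails if their right endpoints are made to coincide. For odd $p$ and $\nu$ in a dense $G_\delta$ subset of $\Z_p$, the Legendre equation
\begin{equation}\label{Legendre}
\bigl((1-t^2)y'\bigr)'+\nu(\nu+1)y=0
\end{equation}
has orders of growth $(1,1)$ in the unit disc and $(0,1)$ in the generic disc. This contradicts Andr\'e's specialization theorem \cite[Theorem 4.1.1]{An} in the form in which it is reported in \cite{O15,O21}. We have not identified the step of \cite{An} responsible for the discrepancy, and for this reason our proof uses no results from the theory of $p$-adic differential equations. The specialization theorem for equations with a Frobenius structure \cite{O21} is not affected.

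Several of our tools are classical. The effect of $p$-adic Liouville numbers on convergence at a singular point goes back to Clark \cite{Cl}, and our parameter $c$ is chosen just short of being such a number. The substitution $t\mapsto t+\mathrm{const}\cdot(d/dt)^{s-1}$ is one of Dixmier's automorphisms of the Weyl algebra \cite{Dix}. The second conjugating function is a variant of the $p$-adic gamma function, cf.\ \cite{Dia}. The existence of a bounded solution in the generic disc, which we check directly for \eqref{Legendre}, is a general fact \cite{Ro}. For background we refer to \cite{Ke}.

Section~\ref{sec2} fixes the notation and constructs fast growing solutions of singular equations. Section~\ref{sec3} introduces the operators that remove the singularity. They are applied in Section~\ref{sec4}, which treats equation \eqref{claim} (Theorem~\ref{thmain}), arbitrary orders of growth (Theorem~\ref{thall}), equations over $\Q$ (Theorem~\ref{thQ}) and irreducible equations (Theorem~\ref{thirr}). Section~\ref{sec5} deals with specialization (Theorem~\ref{thspec}). One convergence estimate is postponed to the appendix.

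\section{Differential equations on the unit disc}\label{sec2}

\subsection{Generalities}

Let $p$ be any prime and $K$ a complete valued extension of $\Q_p$, with $|p|=1/p$. We write $v$ for the $p$-adic valuation and $\partial=d/dt$. Let $K\{t\}$ be the ring of power series $f=\sum f_kt^k$ convergent for $|t|<1$. It is complete with respect to the family of multiplicative Gauss norms
\[
|f|_\rho=\sup_k|f_k|\rho^k,\qquad 0<\rho<1 .
\]
For $\delta\ge0$, let $K[[t]]_\delta$ be the space of series with $|f_k|=O(k^\delta)$. In particular $K[[t]]_0$ is the ring of bounded functions, on which $|\cdot|_1$ is also defined. We have
\[
f\in K[[t]]_\delta\iff |f|_\rho=O\bigl((1-\rho)^{-\delta}\bigr)\quad\text{as }\rho\to1 .
\]
Indeed, one direction follows by maximizing $k^\delta\rho^k$, and the other by taking $\rho=1-1/k$.

The \emph{order of logarithmic growth} of $f\in K\{t\}$ is
\[
\ord f=\inf\{\delta\ge0:\ f\in K[[t]]_\delta\}\in[0,\infty].
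\]
It depends only on the norms $|f|_\rho$ for $\rho$ near $1$. Given a function $\omega:(0,1)\to[1,\infty)$, we say that $f$ \emph{outgrows} $\omega$ if $\limsup_{\rho\to1}|f|_\rho/\omega(\rho)=\infty$. A series that outgrows $\exp(1/(1-\rho))$ has infinite order.

An operator $L=a_m\partial^m+\dots+a_0$ will be called \emph{non-singular} if all $a_i$ belong to $K[[t]]_0$ and $a_m$ is a unit of this ring. Put
\[
\Sol(L)=\{y\in K\{t\}:\ Ly=0\},\qquad n=\dim_K\Sol(L).
\]
The solutions of order at most $\delta$ form a subspace of $\Sol(L)$. The \emph{slopes} $\delta_1\le\dots\le\delta_n$ of $L$ are defined by letting $\delta_i$ be the least $\delta\in[0,\infty]$ for which this subspace has dimension at least $i$.

\begin{conj}[Dwork]\label{conj1}
If $L$ is non-singular and $\dim\Sol(L)=n\ge1$, then $\Sol(L)\subset K[[t]]_{n-1}$.
\end{conj}

For $n=0$ the conjecture is regarded as trivially true. In \cite{O19,O24} it is stated for free differential modules of rank $m$ over $K[[t]]_0$. A non-singular operator of order $m$ defines such a module, with horizontal sections $(y,y',\dots,y^{(m-1)})$, so a counterexample to Conjecture~\ref{conj1} is also a counterexample to that version.

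\subsection{Small denominators}

We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\mu_k(x)=\min_{0\le i<k}|x+i|$.

\begin{lem}\label{poch}
For $x\in\Z_p$ and $k\ge1$ we have $\mu_k(x)\,|k!|\le|(x)_k|\le|k!|$.
\end{lem}

\begin{proof}
We may assume $(x)_k\ne0$. Then $v((x)_k)$ is the sum over $l\ge1$ of the number of factors $x+i$ divisible by $p^l$. This number is $\lfloor k/p^l\rfloor$ or $\lfloor k/p^l\rfloor+1$, and it vanishes for $l>\max_{i<k}v(x+i)$. It remains to use $v(k!)=\sum_l\lfloor k/p^l\rfloor$.
\end{proof}

\begin{lem}\label{adapted}
For every function $\omega:(0,1)\to[1,\infty)$ there exist $c\in\Z_p\setminus\Q$, positive integers $k_1<k_2<\dots$ and radii $\rho_j\in(1/p,1)$ tending to $1$ such that
\begin{enumerate}
\item[(a)] $|c+k|^{1/k}\to1$ as $k\to\infty$;
\item[(b)] $|c+k_j|\le p^{-\sqrt{k_j}}$ for all $j$;
\item[(c)] $\rho_j^{k_j}/|c+k_j|\ge j\,(k_j+1)^3\,\omega(\rho_j)$ for all $j$.
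\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho_j=p^{-1/(2j)}$ and $k_0=e_0=0$. For $j\ge1$, choose an integer $N_j\ge e_{j-1}$ and define
\[
k_j=k_{j-1}+\sum_{i=e_{j-1}}^{N_j}p^i,\qquad e_j=\lceil k_j/j\rceil .
\]
Since $k_j\ge p^{N_j}$, we can take $N_j$ so large that
\[
k_j\ge j^2,\qquad e_j>N_j+j,\qquad p^{k_j/(2j)}\ge j\,(k_j+1)^3\,\omega(\rho_j).
\]
Let $-c$ be the $p$-adic limit of the $k_j$. Its digits equal $1$ in the positions belonging to the intervals $[e_{j-1},N_j]$, and $0$ elsewhere. There are infinitely many non-zero digits and arbitrarily long runs of zeros, so $c\notin\Q$. Moreover $v(c+k_j)=e_j$, which gives (b) and (c).

Now let $k\ge1$ have exactly $d$ digits in base $p$, and suppose that $v(c+k)>d$. Then $k$ and $-c$ have the same digits in positions $0,\dots,d$. The digit of $-c$ in position $d-1$ is therefore non-zero and the next one is zero. Hence $d-1=N_j$ and $k=k_j$ for some $j$. For all other $k$ we get $v(c+k)\le 1+\log_pk$. Since also $e_j/k_j\to0$, this proves (a).
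\end{proof}

A number $c$ with these properties will be called \emph{adapted to $\omega$}. Only (a) and the condition $c+k\neq0$ are needed to see that the operator
\begin{equation}\label{euler}
t\partial+c:\ \sum f_kt^k\longmapsto\sum(k+c)f_kt^k
\end{equation}
is a bijection of $K\{t\}$.

\subsection{The Gauss equation}

From now on we use the notation
\[
z=1-t,\qquad D=z\frac{d}{dz}=-(1-t)\partial,\qquad a=1-\frac{p}{p^2-1}.
\]
Consider the hypergeometric operator
\begin{equation}\label{gauss}
G=D(D+2a-c)-z(D+a)^2=z\bigl[t(1-t)\partial^2+(c-(2a+1)t)\partial-a^2\bigr],
\end{equation}
which is singular at $t=0$. If $c\notin\Z$, its kernel in $K[[t]]$ is spanned by
\[
F=\sum_{k\ge0}F_kt^k,\qquad F_k=\frac{(a)_k^2}{k!\,(c)_k}.
\]

\begin{prop}\label{propgauss}
If $c=p/(p+1)$, then $F\in K\{t\}$ and $\ord F\ge1/2$. If $c$ is adapted to $\omega$, then $F\in K\{t\}$ and $F$ outgrows $\omega$.
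\end{prop}

\begin{proof}
Lemma~\ref{poch} gives $|F_k|\le1/\mu_k(c)$. In both cases $\mu_k(c)^{1/k}\to1$, so $F\in K\{t\}$.

Let $c=p/(p+1)$. By Kummer's theorem, the valuation of $(x)_k/k!=\binom{k+x-1}{k}$ is the number of carries in the addition of $k$ and $x-1$ in base $p$. We have
\[
a-1=p+p^3+p^5+\cdots,\qquad c-1=(p-1)(1+p^2+p^4+\cdots).
\]
Adding $k=1+p^2+\dots+p^{2j-2}$ produces no carries in the first case and exactly $j$ carries in the second. Hence $|F_k|=p^j>\sqrt k$ for these $k$.

Let $c$ be adapted to $\omega$, and put $k=k_j+1$. For $0\le i<k$ the number $(p^2-1)(a+i)$ is a positive integer less than $p^2k$, so $\mu_k(a)\ge1/(p^2k)$. Lemma~\ref{poch} yields
\[
|(a)_k|\ge\frac{|k!|}{p^2k},\qquad |(c)_k|\le|(k-1)!|\,|c+k_j|.
\]
Using $|k|\ge1/k$, we obtain $|F_k|\ge p^{-4}k^{-3}/|c+k_j|$. Property (c) now shows that $|F|_{\rho_j}\ge p^{-5}j\,\omega(\rho_j)$.
\end{proof}

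\section{Isometric intertwining operators}\label{sec3}

\subsection{Functions of $\partial$ and $D$}

Let $\cT$ be the Banach algebra of series $\Phi=\sum c_ix^i$ over $\Q_p$ with $|c_i|p^i\to0$, equipped with the norm $\|\Phi\|=\max|c_i|p^i$. The shift $x\mapsto x+1$ is an isometric automorphism of $\cT$. The set
\[
\cG=\{\Phi\in\cT:\ \|\Phi-1\|<1\}
\]
is a group under multiplication. It contains $\exp u$ whenever $\|u\|\le p^{-2}$, because then $\|u^k/k!\|\le p^{-k-1}$ for $k\ge1$.

\begin{lem}\label{calculus}
Let $X$ be one of the operators $\partial$, $D$. Then $\Phi\mapsto\Phi(X)$ defines an action of the algebra $\cT$ on $K\{t\}$ which preserves $K[[t]]_0$, and
\begin{equation}\label{comm}
\Phi(\partial)\circ t=t\,\Phi(\partial)+\Phi'(\partial),\qquad \Phi(D)\circ z=z\,\Phi(D+1).
\end{equation}
If $\Phi\in\cG$, then $\Phi(X)$ is a bijection of $K\{t\}$, and for $f\ne0$ and $1/p\le\rho<1$ we have
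\begin{equation}\label{isom}
|\Phi(X)f-f|_\rho<|f|_\rho,\qquad |\Phi(X)f|_\rho=|f|_\rho .
\end{equation}
For bounded $f$ this also holds with $\rho=1$.
\end{lem}

\begin{proof}
For the radii in question, $|Xf|_\rho\le\rho^{-1}|f|_\rho\le p\,|f|_\rho$. The series $\sum c_iX^if$ therefore converges in each of these norms, and $|\Phi(X)f|_\rho\le\|\Phi\|\,|f|_\rho$. Multiplicativity and \eqref{comm} hold for polynomials $\Phi$ and extend by continuity. For $\Phi\in\cG$, the inverse of $\Phi(X)$ is $\Phi^{-1}(X)$, and \eqref{isom} follows from the norm estimate applied to $\Phi-1$.
\end{proof}

\subsection{Removal of a singular point}

We first treat the operator \eqref{euler}. For $s\ge2$ we have $\|p^{2s}x^s\|\le p^{-2}$, so $\exp(p^{2s}x^s)\in\cG$. Define
\begin{equation}\label{EH}
E=\exp(p^{2s}\partial^s),\qquad H=s\,p^{2s}\partial^s+t\partial+c .
\end{equation}

\begin{prop}\label{propH}
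The operator $H$ is non-singular of order $s$, and
\[
H=E\circ(t\partial+c)\circ E^{-1}
\]
on $K\{t\}$. In particular, $H$ is a bijection of $K\{t\}$ if $c$ is adapted to some $\omega$.
\end{prop}

\begin{proof}
The leading coefficient of $H$ is a non-zero constant, since $s\ge2$. By \eqref{comm} we have $E\circ t\circ E^{-1}=t+s\,p^{2s}\partial^{s-1}$, and $E$ commutes with $\partial$.
\end{proof}

For the Gauss operator we use a function of $D$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{gamma}
For $\varepsilon\in p^5\Z_p$ there is $\varphi_\varepsilon\in\cG$ such that $\varphi_\varepsilon(x+1)=(1+\varepsilon x)\,\varphi_\varepsilon(x)$.
\end{lem}

For $m\ge3$, consider the operator
\begin{equation}\label{hyper}
G_m=D(D+2a-c)(1+p^6D)^{m-2}-z\,(D+a)^2(1+p^5D)^{m-2}.
\end{equation}

\begin{prop}\label{propG}
The operator $G_m$ is non-singular of order $m$. There exist $\Phi,\Psi\in\cG$ such that $G_m\circ\Psi(D)=\Phi(D)\circ G$.
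\end{prop}

\begin{proof}
The coefficient of $\partial^m$ in $G_m$ is a non-zero constant times $z^m(z-p^{m-2})$. This is a unit of $K[[t]]_0$. Put
\[
\Phi=(\varphi_{p^5}/\varphi_{p^6})^{m-2},\qquad \Psi=(1+p^6x)^{2-m}\,\Phi .
\]
Then $\Phi(x)=(1+p^6x)^{m-2}\Psi(x)$ and $\Phi(x+1)=(1+p^5x)^{m-2}\Psi(x)$. By \eqref{comm},
\[
\Phi(D)\circ G=\Phi(D)\,D(D+2a-c)-z\,\Phi(D+1)(D+a)^2=G_m\circ\Psi(D).\qedhere
\]
\end{proof}

\section{Growth of solutions of non-solvable equations}\label{sec4}

In this section $1\le n\le m-2$, and $E$, $H$ are given by \eqref{EH} with $s=m-n$.

\subsection{Unrestricted growth}

\begin{theo}\label{thmain}
Let $\omega:(0,1)\to[1,\infty)$ be any function and let $c$ be adapted to it. Then
\[
L=\partial^n\circ(1-t)\circ H
\]
is a non-singular operator of order $m$ with coefficients in $\Z_p[t]$. The space $\Sol(L)$ has dimension $n$ and contains a series that outgrows $\omega$.
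\end{theo}

\begin{proof}
The leading coefficient of $L$ is $s\,p^{2s}(1-t)$, a unit of $K[[t]]_0$. The equation $Ly=0$ means that $Hy=q/(1-t)$ for a polynomial $q$ of degree less than $n$. These right-hand sides form an $n$-dimensional subspace of $K\{t\}$. Since $H$ is a bijection of $K\{t\}$, we get $\dim\Sol(L)=n$.

Take $q=1$ and write $E^{-1}\bigl((1-t)^{-1}\bigr)=\sum u_kt^k$. By \eqref{isom} with $\rho=1$ we have $|u_k-1|<1$, and hence $|u_k|=1$, for all $k$. By Proposition~\ref{propH} the corresponding solution is
\[
y=E\Bigl(\sum_{k\ge0}\frac{u_kt^k}{k+c}\Bigr).
\]
Applying \eqref{isom} again, we find
\begin{equation}\label{exact}
|y|_\rho=\max_{k\ge0}\frac{\rho^k}{|k+c|},\qquad 1/p\le\rho<1 .
\end{equation}
Lemma~\ref{adapted}(c) gives $|y|_{\rho_j}\ge j\,\omega(\rho_j)$.
\end{proof}

\begin{cor}\label{cormain}
Fix $p$ and integers $0\le n\le m$. Conjecture~\ref{conj1} holds for all non-singular operators of order $m$ with $\dim\Sol(L)=n$ if and only if $n\in\{0,m-1,m\}$.
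\end{cor}

\begin{proof}
The case $n=m$ is Dwork's theorem \cite{Dw}, and the case $n=m-1$ is \cite[Theorem 1.4(ii)]{O24}. For $1\le n\le m-2$, Theorem~\ref{thmain} with $\omega(\rho)=\exp(1/(1-\rho))$ gives a solution of infinite order.
\end{proof}

With arbitrary bounded coefficients, one can prescribe all the slopes.

\begin{theo}\label{thall}
Let $1\le n\le m-2$. Every sequence $0\le\delta_1\le\dots\le\delta_n\le\infty$ is the sequence of slopes of a non-singular operator $L$ of order $m$ with $\dim\Sol(L)=n$.
\end{theo}

\begin{proof}
Let $c$ be adapted to $\omega=1$, and split the set $\{k_1,k_2,\dots\}$ into infinite subsets $S_1,\dots,S_n$. For $k\in S_i$, let $b_k$ be the integer power of $p$ of largest absolute value such that
\[
|b_k|\le\min\bigl(k^{\delta_i},\,|c+k|^{-1}\bigr),
\]
where $k^\infty=\infty$. Put $f_i=\sum_{k\in S_i}b_kt^k$. By Lemma~\ref{adapted}(a) we have $f_i\in K\{t\}$, and by (b) we have $\ord f_i=\delta_i$. Since the $S_i$ are disjoint,
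\begin{equation}\label{ordmax}
\ord\sum\lambda_if_i=\max\{\delta_i:\ \lambda_i\ne0\}
\end{equation}
for every non-zero $\lambda\in K^n$.

The coefficients of $(t\partial+c)f_i$ lie in $\Z_p$. Hence $g_i=E(t\partial+c)f_i=HEf_i$ satisfies $|g_i|_1\le1$. Put $h_i=t^{i-1}+p^Ng_i$. The Wronskian $\Wr(h_1,\dots,h_n)$ differs from the constant $\prod_{j<n}j!$ by a series of norm at most $p^{-N}$. For large $N$ it is therefore a unit of $K[[t]]_0$. The operator
\[
R:\ y\longmapsto\Wr(h_1,\dots,h_n,y)
\]
is then non-singular of order $n$, and $h_1,\dots,h_n$ form a basis of its kernel.

Let $L=R\circ H$. This operator is non-singular of order $m$, and $\Sol(L)$ has the basis
\[
H^{-1}h_i=H^{-1}t^{i-1}+p^NEf_i,\qquad i=1,\dots,n .
\]
The first summand is a polynomial, because $H$ is injective and preserves the space of polynomials of degree less than $n$. Neither adding a polynomial nor applying $E$ changes the order of a series. By \eqref{ordmax}, the slopes of $L$ are $\delta_1,\dots,\delta_n$.
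\end{proof}

\subsection{Equations over $\Q$}

The conjecture also fails without any help from small denominators.

\begin{theo}\label{thQ}
Let $1\le n\le m-2$ and $d=m-n-1$. For all sufficiently large $N$, the non-singular operator
\[
L=D^{m-1}\circ(p^N\partial+t^d)\in\Z[t][\partial]
\]
satisfies $\dim\Sol(L)=n$, and its slopes are $m-n-1,\ m-n,\ \dots,\ m-2$.
\end{theo}

\begin{proof}
Write $g\in K\{t\}$ as $g=\tau g+t^d\sigma g$, where $\tau g$ belongs to the space $\Pi$ of polynomials of degree less than $d$. Put $T=p^N\partial+t^d$ and assume $p^N>2^{d+1}$. For $1/2\le\rho<1$ we then have
\begin{equation}\label{Tnorm}
|Ty|_\rho=\rho^d|y|_\rho ,
\end{equation}
and $p^N\sigma\partial$ has operator norm at most $p^{-N}2^{d+1}<1$. Thus $\sigma T=1+p^N\sigma\partial$ is a bijection of $K\{t\}$ which is isometric for these norms.

Applying $\sigma$ and $\tau$ to the equation $Ty=g$, we see that it has a solution in $K\{t\}$ if and only if
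\[
\pi_N(g):=\tau g-p^N\tau\partial(\sigma T)^{-1}\sigma g=0 .
\]
This solution is unique by \eqref{Tnorm}.

The kernel $\Lambda$ of $D^{m-1}$ consists of the polynomials of degree at most $m-2$ in $\log z=-t-t^2/2-\cdots$. Let $\Lambda'\subset\Lambda$ be the subspace of those of degree less than $d$. The map $\tau:\Lambda'\to\Pi$ is an isomorphism, and $\pi_N\to\tau$ on $\Lambda'$ as $N\to\infty$. Hence $\pi_N:\Lambda'\to\Pi$ is an isomorphism for large $N$. The kernel of $\pi_N$ on $\Lambda$ then has a basis
\[
g_j\in(\log z)^j+\Lambda',\qquad d\le j\le m-2,
\]
and $T$ maps $\Sol(L)$ isomorphically onto this $n$-dimensional kernel.

As $\rho\to1$, the norm $|\log z|_\rho=\max_{i\ge0}p^i\rho^{p^i}$ lies between two positive multiples of $(1-\rho)^{-1}$. A polynomial of degree $j$ in $\log z$ therefore has order exactly $j$. By \eqref{Tnorm}, $T$ preserves orders, and the theorem follows.
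\end{proof}

\subsection{Irreducible equations}

The operators considered so far are products. The next theorem shows that this is not the reason for the failure.

\begin{theo}\label{thirr}
Let $m\ge3$, and let $c$ be either $p/(p+1)$ or adapted to a function $\omega$. The non-singular operator $G_m$ is Fuchsian and irreducible over $\overline K(t)$, and $\Sol(G_m)$ is spanned by a single non-zero series $y$. In the first case $G_m$ is defined over $\Q$ and $\ord y\ge1/2$. In the second case $y$ outgrows $\omega$.
\end{theo}

\begin{proof}
By Proposition~\ref{propG}, $\Psi(D)$ maps the kernel of $G$ in $K\{t\}$ bijectively onto $\Sol(G_m)$. So $\Sol(G_m)$ is spanned by $y=\Psi(D)F$. Since $|y|_\rho=|F|_\rho$ for $1/p\le\rho<1$, the statements on growth follow from Proposition~\ref{propgauss}.

In the variable $w=p^{2-m}z$ we have $D=w\,d/dw$, and $G_m$ is a constant multiple of the Fuchsian hypergeometric operator $P(D)-w\,Q(D)$, where
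\[
P(x)=x(x+2a-c)(x+p^{-6})^{m-2},\qquad Q(x)=(x+a)^2(x+p^{-5})^{m-2}.
\]
Over an algebraically closed field of constants of characteristic zero, such an operator is irreducible provided that no root of $P$ differs from a root of $Q$ by an integer; see \cite{BH} and \cite[\S3.2]{Ka}. Here the differences are $a$, $c-a$, and numbers outside $\Z_p$. The rational number $a$ lies strictly between $0$ and $1$. The number $c-a$ equals $1/(p^2-1)$ in the first case and is irrational in the second.
\end{proof}

We close this section with the smallest counterexample. Take $m=3$, $n=1$ and $c=1$ in \eqref{claim}:
\[
\bigl((1-t)(2p^4y''+ty'+y)\bigr)'=0 .
\]
The operator $t\partial+1$ is a bijection of $K\{t\}$, so the proof of Theorem~\ref{thmain} applies up to formula \eqref{exact}. The convergent solutions are the multiples of one series $y$, with $|y|_\rho=|t^{-1}\log(1-t)|_\rho$ for $1/p\le\rho<1$. Conjecture~\ref{conj1} predicts that $y$ is bounded, whereas it has order $1$.

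\section{Specialization of log-growth Newton polygons}\label{sec5}

\subsection{Special and generic slopes}

Let $L$ be a solvable non-singular operator of order $m$ with coefficients in $K(t)$, and let $\cE$ be the completion of $K(t)$ for the Gauss norm $|\cdot|_1$. Differentiating the equation, we obtain rational functions $g_{k,i}$ such that
\[
\frac{y^{(k)}}{k!}=\sum_{i<m}g_{k,i}\,y^{(i)}
\]
for every solution $y$. The solutions in the \emph{generic disc}, that is, the expansions of solutions at $t+X$ in powers of $X$, are the series
\[
\sum_{k\ge0}\Bigl(\sum_{i<m}g_{k,i}\,\eta_i\Bigr)X^k\in\cE[[X]],\qquad \eta_0,\dots,\eta_{m-1}\in\cE .
\]
Their orders of growth define the \emph{generic slopes} $\gamma_1\le\dots\le\gamma_m$. The slopes $\delta_1\le\dots\le\delta_m$ of Section~\ref{sec2} are now called \emph{special}.

Form the two convex polygons with these slopes and, as in \cite{An}, place both right endpoints at $(m,0)$. Dwork's specialization conjecture says that the special polygon lies on or above the generic one. Equivalently,
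\begin{equation}\label{spec}
\delta_i+\dots+\delta_m\le\gamma_i+\dots+\gamma_m,\qquad i=1,\dots,m .
\end{equation}

\subsection{Equations of Legendre type}

Fix an integer $\ell\ge2$ prime to $p$. For $\nu\in\Z_p$, consider the non-singular operator
\[
L_\nu=\partial\circ(1-t^\ell)\circ\partial+\nu(\nu+\ell-1)\,t^{\ell-2}.
\]
For $\ell=2$ it gives the Legendre equation \eqref{Legendre}, and for $p=2$ one can take $\ell=3$. The Taylor coefficients of a solution satisfy $y_2=\dots=y_{\ell-1}=0$ and
\[
(k+\ell)(k+\ell-1)\,y_{k+\ell}=(k-\nu)(k+\nu+\ell-1)\,y_k .
\]
A basis of formal solutions is therefore
\begin{align*}
u_\nu&={}_2F_1\Bigl(-\frac\nu\ell,\ 1+\frac{\nu-1}\ell;\ 1-\frac1\ell;\ t^\ell\Bigr),\\
w_\nu&=t\cdot{}_2F_1\Bigl(\frac{1-\nu}\ell,\ 1+\frac\nu\ell;\ 1+\frac1\ell;\ t^\ell\Bigr).
\end{align*}
By Lemma~\ref{poch}, for $j\ge1$ the $j$-th coefficient of either hypergeometric series has absolute value at most $1/\mu_j(1\pm1/\ell)\le\ell j+1$. Hence $L_\nu$ is solvable and $u_\nu,w_\nu\in K[[t]]_1$.

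\begin{lem}\label{integer}
Let $N\ge0$ be an integer. If $\nu=\ell N$, then $u_\nu$ is a polynomial and $\ord w_\nu=1$. If $\nu=\ell N+1$, then $w_\nu$ is a polynomial and $\ord u_\nu=1$.
\end{lem}

\begin{proof}
In each case one of the two hypergeometric series has first parameter $-N$ and terminates. The other is ${}_2F_1(\beta-N,N+1;1+\beta;t^\ell)$, with $\beta=1/\ell$ in the first case and $\beta=-1/\ell$ in the second. Its $j$-th coefficient is
\[
r(j)=\frac{(\beta-N)_j\,(N+1)_j}{(1+\beta)_j\,j!}=\frac{(j+1)_N}{N!}\cdot\frac{(\beta-N)_{N+1}}{(j+\beta-N)_{N+1}} .
\]
This is a rational function of $j$. Since $\beta\notin\Z$, it has a simple pole at $j=-\beta$. Let $j_h\in[0,p^h)$ be the integer congruent to $-\beta$ modulo $p^h$. Then $j_h\to\infty$, and for large $h$ we have $|r(j_h)|\ge Cp^h>Cj_h$ with a constant $C>0$. The order is thus at least $1$.
\end{proof}

Both progressions in this lemma are dense in $\Z_p$. This forces the two solutions to be large simultaneously for most values of $\nu$, although along different sequences of indices.

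\begin{theo}\label{thspec}
For $\nu$ in a dense $G_\delta$ subset of $\Z_p$, the solvable operator $L_\nu$ has special slopes $(1,1)$ and generic slopes $(0,1)$. In particular, \eqref{spec} fails for $i=1$.
\end{theo}

\begin{proof}
\emph{Special slopes.} Denote by $u_{\nu,k}$ and $w_{\nu,k}$ the coefficients of $t^k$ in $u_\nu$ and $w_\nu$. They are polynomials in $\nu$. For $h\ge1$, the set
\[
U_h=\{\nu\in\Z_p:\ |u_{\nu,k}|>k^{1-1/h}\text{ for some }k\ge h\}
\]
is therefore open. By Lemma~\ref{integer} it contains $1+\ell\Z_{\ge0}$, so it is dense. The set $W_h$ defined in the same way by $w_\nu$ is open and contains $\ell\Z_{\ge0}$, so it is dense as well. By Baire's theorem, $\Omega=\bigcap_h(U_h\cap W_h)$ is a dense $G_\delta$ subset of $\Z_p$.

For $\nu\in\Omega$ we have $\ord u_\nu=\ord w_\nu=1$. The exponents occurring in $u_\nu$ and in $w_\nu$ lie in different classes modulo $\ell$. Every non-zero linear combination of the two series thus has order $1$, and the special slopes are $(1,1)$.

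\emph{The largest generic slope.} Write
\[
y^{(k)}/k!=A_k(\nu)\,y+B_k(\nu)\,y'
\]
for solutions of $L_\nu$. The coefficients $A_k,B_k$ are polynomials in $\nu$ over the ring $\Q[t,(1-t^\ell)^{-1}]$. In particular they are continuous maps $\Z_p\to\cE$. Taking $y=w_\nu$ and $t=0$, we get
\begin{equation}\label{lower}
|B_k(\nu)|_1\ge|w_{\nu,k}| .
\end{equation}

Suppose first that $\nu\in\ell\Z_{\ge0}$, so that $u_\nu$ is a polynomial. Every polynomial $f$ satisfies $|f^{(k)}/k!|_1\le|f|_1$. Hence the series
\[
\tilde u(X)=\frac{u_\nu(t+X)}{u_\nu(t)},\qquad \tilde r(X)=\frac{1-(t+X)^\ell}{1-t^\ell}
\]
belong to $1+X\mathcal O_\cE[[X]]$, where $\mathcal O_\cE$ is the valuation ring of $\cE$. The series $\tilde u$ is the generic solution with initial data $(1,\eta_\nu)$, where $\eta_\nu=u_\nu'/u_\nu$. Consequently
\begin{equation}\label{bounded}
|A_k(\nu)+B_k(\nu)\eta_\nu|_1\le1\qquad(k\ge0,\ \nu\in\ell\Z_{\ge0}).
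\end{equation}
By variation of constants, the generic solution with initial data $(0,1)$ is
\[
\sum_kB_k(\nu)X^k=\tilde u(X)\int_0^X\frac{dX}{\tilde r(X)\,\tilde u(X)^2}.
\]
The integrand lies in $\mathcal O_\cE[[X]]$, so $|B_k(\nu)|_1\le k$. By density and continuity, this inequality holds for all $\nu\in\Z_p$. Together with \eqref{lower}, it shows that $\sum B_k(\nu)X^k$ has order exactly $1$ when $\nu\in\Omega$.

\emph{A bounded generic solution.} Fix $\nu\in\Omega$. For each $h$, choose $\nu_h\in\ell\Z_{\ge0}$ so close to $\nu$ that
\[
|A_k(\nu)-A_k(\nu_h)|_1\le1,\qquad |B_k(\nu)-B_k(\nu_h)|_1\le1\qquad(k\le h).
\]
Since $|\eta_{\nu_h}|_1\le1$, it follows from \eqref{bounded} that
\begin{equation}\label{approx}
|A_k(\nu)+B_k(\nu)\eta_{\nu_h}|_1\le1\qquad(k\le h).
\end{equation}
Thus $|B_k(\nu)|_1\,|\eta_{\nu_h}-\eta_{\nu_{h'}}|_1\le1$ whenever $h,h'\ge k$. The numbers $|B_k(\nu)|_1$ are unbounded by \eqref{lower}, so $(\eta_{\nu_h})$ is a Cauchy sequence. Let $\eta\in\cE$ be its limit. Passing to the limit in \eqref{approx}, we see that the generic solution with initial data $(1,\eta)$ is bounded.

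We have found a basis of generic solutions consisting of a bounded series and a series of order $1$. The generic slopes are therefore $(0,1)$.
\end{proof}

The proof also shows that both pairs of slopes are unchanged if $K$ or $\cE$ is replaced by a larger complete field.

\section{Discussion}

Corollary~\ref{cormain} determines the pairs $(m,n)$ for which Conjecture~\ref{conj1} holds, and Theorem~\ref{thall} shows that no weaker bound holds for the remaining pairs. Some arithmetic questions are left open.

Our solutions of infinite order rely on a parameter that is extremely well approximated by integers. We do not know whether infinite order can occur for an operator with coefficients in $\overline\Q(t)$. If there is a bound depending only on $m$ and $n$ for such operators, then by Theorem~\ref{thQ} it is at least $m-2$ when $1\le n\le m-2$.

Likewise, Theorem~\ref{thspec} does not provide an algebraic value of $\nu$. It would be interesting to know whether \eqref{spec} holds for solvable operators over $\overline\Q(t)$. In our example the inequality fails because the order of growth is an upper limit, which different solutions approach along different sequences of radii. This suggests looking for a version of the specialization conjecture in which all solutions are compared at the same radius before the limit is taken.

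\appendix
\section{Proof of Lemma~\ref{gamma}}\label{app}

For $j\ge1$, write $x^j=\sum_{i=1}^jS(j,i)\,x(x-1)\cdots(x-i+1)$, where the Stirling numbers $S(j,i)$ are integers. The polynomial
\[
s_j(x)=\sum_{i=1}^j\frac{S(j,i)}{i+1}\,x(x-1)\cdots(x-i)
\]
satisfies $s_j(x+1)-s_j(x)=x^j$ and $\|s_j\|\le(j+1)\,p^{j+1}$. Since $j(j+1)\le p^{2j-1}$, for $\varepsilon\in p^5\Z_p$ we obtain
\[
\|\varepsilon^js_j/j\|\le j(j+1)\,p^{1-4j}\le p^{-2j}.
\]
The series $u=\sum_{j\ge1}(-1)^{j-1}\varepsilon^js_j/j$ therefore converges in $\cT$, and $\|u\|\le p^{-2}$. By construction $u(x+1)-u(x)=\log(1+\varepsilon x)$. Hence $\varphi_\varepsilon=\exp u$ belongs to $\cG$ and satisfies the required difference equation.\qed

\end{document}
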